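\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sing}[1]{{\rm Sing}(#1)}

\begin{document}

\title[Degree and blow-spherical regularity]
{Topological degree and blow-spherical regularity of complex analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sampaio's theorem that blow-spherical regularity implies smoothness for complex analytic sets of any dimension and codimension. The proof computes the Brouwer degree of one linear projection in two ways. It uses neither Prill's theorem on complex cones nor relative multiplicities. The same computation gives the Lipschitz regularity theorem.
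\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sampaio:2017}, J. E. Sampaio studied complex analytic germs up to blow-spherical equivalence, a variant of a notion due to L. Birbrair, A. Fernandes and V. Grandjean \cite{BirbrairFG:2017}. It allows those homeomorphisms which extend to homeomorphisms when the origin is replaced by the set of tangent directions. One motivation is the following question.
\begin{enumerate}[leftmargin=*]
\item[]{\bf Question.} Suppose that a complex analytic germ $(X,0)$ is homeomorphic to $(\R^k,0)$. Which further conditions force $X$ to be smooth at $0$?
\end{enumerate}

The cusp $y^2=x^3$ shows that some condition is needed. D. Mumford \cite{Mumford:1961} proved that normality is enough for surfaces, and E. Brieskorn \cite{Brieskorn:1966} showed that it is not enough in higher dimension. D. Prill \cite{Prill:1967} proved that it is enough for $X$ to be a cone. It is also enough for the homeomorphism to be bi-Lipschitz, by \cite{BirbrairFLS:2016} in the subanalytic case and by \cite{Sampaio:2016} in general. The main regularity result of \cite{Sampaio:2017} is the following.

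\begin{theorem*}[\cite{Sampaio:2017}, Theorem 4.3]
A complex analytic set $X\subset\C^n$ which is blow-spherical regular at $0\in X$ is smooth at $0$.
\end{theorem*}

This says that multiplicity one is a blow-spherical invariant. Higher multiplicities are not invariant in general, since there are cones with diffeomorphic links and different degrees \cite{BirbrairFSV:2020}. The theorem above is the subject of this note; we do not revisit the results of \cite{Sampaio:2017} on higher multiplicities and on curves.

The proof in \cite{Sampaio:2017} has two stages. First, the tangent cone is shown to be a linear space, by Prill's theorem. Then one returns from the cone to $X$: relative multiplicities $k_X(X_j)$ are attached to the components $X_j$ of the cone, they are shown to be invariant, and the formula $m(X,0)=\sum k_X(X_j)\,m(X_j,0)$ is applied. The proofs of related results in \cite{FernandesS:2021,FernandesS:2022,Sampaio:2024} also begin by showing that the cone is linear, and then count sheets over it by a separate argument. In \cite{Sampaio:2024}, Prill's theorem is replaced by a homological version, obtained from the Gysin sequence; see also \cite{Sampaio:2026}.

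Here we replace both stages by one computation, and we never need to know that the cone is linear, or even irreducible. Let $\varphi$ parametrize $X$ by a ball, let $d=\dim X$, and let $\pi\colon\C^n\to\C^d$ be a generic linear projection. For small $t>0$, the degree of $u\mapsto\pi(\varphi(tu))$ on the unit sphere is, up to sign, the number of sheets of $\pi|_X$. After normalization, this map has a limit at $t=0$ which passes through the tangent cone. There $\pi$ has a right inverse up to homotopy, so the degree is $\pm1$.

The right inverse is built from the action of the unit circle on the cone, which is also the source of the rigidity in Prill's theorem. The construction is the classical cell-by-cell argument from the theory of universal bundles \cite[\S19]{Steenrod:1951}, and its conclusion is an analogue for the circle of Borsuk's theorem that odd maps have odd degree. We claim no novelty for this device, and we write it out in full. What we add is its direct application to the degree of $\pi|_X$.

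Section \ref{section:preliminaries} lists the textbook facts that we use. Section \ref{section:degree} contains the two computations of the degree. In Section \ref{section:regularity} we compare them to prove the theorem, and we deduce Lipschitz regularity in the same way.

\section{Preliminaries}\label{section:preliminaries}

For $A\subset\R^p$ with $0\in A$, the {\bf tangent cone} $C(A,0)$ consists of the limits of sequences $x_i/t_i$, where $x_i\in A$ and $t_i\to0^+$. The {\bf strict transform} of $A$ is
$$
A'=\overline{\{(x/\|x\|,\|x\|);\ x\in A\setminus\{0\}\}}\subset\Sp^{p-1}\times[0,+\infty).
$$
Its part at height zero is $(C(A,0)\cap\Sp^{p-1})\times\{0\}$.

\begin{definition}
A homeomorphism of germs $\varphi\colon(A,0)\to(B,0)$ is {\bf blow-spherical} if, written in the polar coordinates $(x/\|x\|,\|x\|)$, it extends to a homeomorphism $\varphi'\colon A'\to B'$ near height zero.
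\end{definition}

Such an extension restricts to a homeomorphism between the parts at height zero.

We need two facts about an analytic set $X\subset\C^n$ of pure dimension $d\geq1$ with $0\in X$.

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{cone} $C(X,0)$ is a complex algebraic cone of dimension $d$ (\cite[Chapter 7]{Whitney:1972}, \cite[\S8]{Chirka:1989}). Hence there is a complex linear surjection $\pi\colon\C^n\to\C^d$ with $\ker\pi\cap C(X,0)=\{0\}$. In particular, $0$ is isolated in $X\cap\ker\pi$.

\item\label{cover} For such a $\pi$, there are a bounded open neighborhood $W$ of $0$ in $X$ and an open ball $V\subset\C^d$ centered at $0$ such that $\pi\colon W\to V$ is proper and $W\cap\ker\pi=\{0\}$. Moreover, there is a nowhere dense analytic set $\Delta\subset V$ such that $W\setminus\pi^{-1}(\Delta)$ is smooth and dense in $W$, and $\pi$ makes it a locally biholomorphic covering of $V\setminus\Delta$ with a finite number $m\geq1$ of sheets (\cite[\S3]{Chirka:1989}).
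\end{enumerate}

\begin{remark}\label{one_sheet}
If $m=1$, then $X$ is smooth at $0$. Indeed, the inverse of the covering is a bounded holomorphic map on $V\setminus\Delta$. By Riemann's extension theorem it extends to a holomorphic section $\sigma\colon V\to\C^n$ of $\pi$. Density and properness give $W=\sigma(V)$, which is a graph.
\end{remark}

We identify $\R^{2d}$ with $\C^d$. The {\bf degree} $\deg f$ of a continuous map $f\colon\Sp^{2d-1}\to\C^d\setminus\{0\}$ is the degree of $f/\|f\|$. Besides the basic properties of the Brouwer degree (see \cite[Chapter IV]{Dold:1972}), we need two facts from topology.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{extend} If a space is homotopy equivalent to $\Sp^r$ and $i<r$, then every continuous map from $\Sp^i$ to that space extends to the disc of dimension $i+1$.

\item\label{separate} An open ball in $\R^k$ is not disconnected by a countable union of compact sets of topological dimension at most $k-2$ (\cite[Theorems III 2 and IV 4]{HurewiczW:1941}).
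\end{enumerate}

\section{The degree of a linear projection}\label{section:degree}

\subsection{The degree on a cone}

\begin{lemma}\label{degree_cone}
Let $E\subset\C^n$ be invariant under multiplication by complex numbers of modulus one, and let $\pi\colon\C^n\to\C^d$ be a complex linear map with no zeros on $E$, where $d\geq1$. If $\nu\colon\Sp^{2d-1}\to E$ is a homotopy equivalence, then $\deg(\pi\circ\nu)=\pm1$.
\end{lemma}

\begin{proof}
It is enough to find a continuous map $q\colon\Sp^{2d-1}\to E$ and a homotopy $H\colon\Sp^{2d-1}\times[0,1]\to\C^d\setminus\{0\}$ with
\begin{equation}\label{ends}
H(z,0)=z,\qquad H(z,1)=\pi(q(z)).
\end{equation}
Indeed, $q$ is then homotopic to $\nu\circ g$ for some self-map $g$ of $\Sp^{2d-1}$, and so $1=\deg(\pi\circ q)=\deg(\pi\circ\nu)\cdot\deg g$.

We construct $q$ and $H$ over $S_j=\Sp^{2d-1}\cap(\C^j\times\{0\})$ by induction on $j$, starting from $S_0=\emptyset$, and we require in addition that
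\begin{equation}\label{equivariant}
q(\lambda z)=\lambda q(z),\qquad H(\lambda z,s)=\lambda H(z,s)\qquad\mbox{for }|\lambda|=1.
\end{equation}
Suppose this is done over $S_j$, with $j<d$. The hemisphere
$$
D=\{z\in S_{j+1};\ z_{j+1}\in[0,1]\}
$$
is a disc of dimension $2j$ with boundary $S_j$. By \ref{extend}, $q$ extends to $D$ (for $j=0$, $D$ is a point and we choose any value). Now \eqref{ends} and the induction hypothesis prescribe $H$ on the boundary of $D\times[0,1]$. This is a sphere of dimension $2j<2d-1$, so $H$ extends to $D\times[0,1]$, again by \ref{extend}.

The map $\Sp^1\times D\to S_{j+1}$, $(\lambda,z)\mapsto\lambda z$, is a continuous surjection of compact spaces. It identifies points only over $S_j$, where \eqref{equivariant} already holds. Therefore \eqref{equivariant} defines continuous extensions of $q$ and $H$ over $S_{j+1}$. They satisfy \eqref{ends} because $\pi$ is complex linear.
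\end{proof}

\subsection{The degree on a topologically regular set}\label{subsection:sheets}

Let $X\subset\C^n$ be a complex analytic set and let $\varphi\colon(\R^k,0)\to(X,0)$ be a homeomorphism of germs, with $k\geq1$. Shrinking $X$, we assume that $\varphi$ maps an open ball $B$ centered at $0$ onto $X$. The smooth points are dense in $X$, and the real dimension at each of them is $k$. Thus $k=2d$ and $X$ has pure dimension $d$. Fix $\pi$, $W$, $V$, $\Delta$ and $m$ as in \ref{cone} and \ref{cover}, and put
$$
f_t(u)=\pi(\varphi(tu)),\qquad u\in\Sp^{2d-1}.
$$

\begin{lemma}\label{degree_sheets}
For all small $t>0$, the map $f_t$ has no zeros and $\deg f_t=\pm m$.
\end{lemma}

\begin{proof}
The map $F=\pi\circ\varphi\colon\varphi^{-1}(W)\to V$ is proper and vanishes only at $0$. Let $t$ be so small that the closed ball $\overline{B}_t$ of radius $t$ lies in $\varphi^{-1}(W)$. Then $f_t$ has no zeros. For $y\in V\setminus\Delta$ close enough to $0$, the $m$ points of $F^{-1}(y)$ lie in $B_t$, and $\deg f_t$ is the sum of the local degrees of $F$ at these points.

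Give the smooth part of $X$ its complex orientation. Local biholomorphisms preserve orientation, so each of these local degrees is $1$ or $-1$ according as $\varphi$ preserves or reverses orientation at the point. This sign is locally constant on $B\setminus\varphi^{-1}(\Sing{X})$. That set is connected by \ref{separate}, since $\Sing{X}$ is a countable union of manifolds of real dimension at most $2d-2$. Hence the $m$ signs are equal.
\end{proof}

\section{Regularity of complex analytic sets}\label{section:regularity}

\begin{definition}
A set $X$ is {\bf blow-spherical regular} (resp. {\bf Lipschitz regular}) at $0\in X$ if, for some $k$, there is a blow-spherical (resp. bi-Lipschitz) homeomorphism of germs $\varphi\colon(\R^k,0)\to(X,0)$. Distances on $X$ are those of the ambient Euclidean space.
\end{definition}

If $k=0$, the germ is a point and is smooth. So we assume $k\geq1$ and use the notation of Subsection \ref{subsection:sheets}.

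\begin{theorem}\label{main}
A complex analytic set $X\subset\C^n$ which is blow-spherical regular at $0\in X$ is smooth at $0$.
\end{theorem}

\begin{proof}
Let $\nu_t(u)$ be the first component of $\varphi'(u,t)$. It is continuous in $(u,t)$, it equals $\varphi(tu)/\|\varphi(tu)\|$ for $t>0$, and $\nu_0$ is a homeomorphism from $\Sp^{2d-1}$ onto $E=C(X,0)\cap\Sp^{2n-1}$. By \ref{cone} and Lemma \ref{degree_cone}, $\pi\circ\nu_0$ has no zeros and has degree $\pm1$. By continuity and compactness of the sphere, the same holds for $\pi\circ\nu_t$ when $t$ is small. Since $f_t(u)$ is a positive multiple of $\pi(\nu_t(u))$, Lemma \ref{degree_sheets} gives $m=1$. By Remark \ref{one_sheet}, $X$ is smooth at $0$.
\end{proof}

\begin{remark}
For the cusp, parametrized by $\varphi(z)=(z^2,z^3)$, the limit $\nu_0(u)=(u^2,0)$ still exists. It is not a homotopy equivalence onto $E$, and the degree is $2$.
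\end{remark}

In \cite{Sampaio:2017}, the theorem is applied to subanalytic bi-Lipschitz homeomorphisms. The two lemmas also cover the case without subanalyticity, once they are combined with the rescaling argument of \cite{Sampaio:2016}, which we recall in the proof.

\begin{corollary}[\cite{BirbrairFLS:2016,Sampaio:2016}]
A complex analytic set $X\subset\C^n$ which is Lipschitz regular at $0\in X$ is smooth at $0$.
\end{corollary}

\begin{proof}
The maps $\varphi_j(u)=j\varphi(u/j)$ are bi-Lipschitz with the same constants as $\varphi$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on compact sets to a bi-Lipschitz embedding $\psi\colon\R^{2d}\to C(X,0)$ with $\psi(0)=0$. From now on $j$ runs through this subsequence.

Given $v\in C(X,0)$, the curve selection lemma provides an arc $\alpha(t)=tv+o(t)$ in $X$. The points $u_j=j\varphi^{-1}(\alpha(1/j))$ form a bounded sequence and $\varphi_j(u_j)\to v$, so $\psi(u)=v$ for any limit point $u$ of $(u_j)$. Thus $\psi$ is onto, and its restriction $\nu$ to $\Sp^{2d-1}$ is a homotopy equivalence to $E=C(X,0)\setminus\{0\}$.

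By Lemma \ref{degree_cone}, $\deg(\pi\circ\nu)=\pm1$. Since $jf_{1/j}\to\pi\circ\nu$ uniformly, Lemma \ref{degree_sheets} gives $m=1$, and Remark \ref{one_sheet} applies.
\end{proof}

\end{document}
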